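# Escape rates of proper polynomial maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a proper polynomial map $f$ of $\mathbb C^k$, put $\alpha(z):=\limsup\,(1+\log^+|f^n(z)|)^{1/n}$. Dinh and Sibony proved that $\alpha$ takes finitely many values when $f$ is semi-regular. We attach $k$ intervals to an arbitrary proper $f$, using its polar curves at infinity. For a very general linear map $A$, the escape rates larger than $1$ of $A\circ f$ are exactly the points larger than $1$ of these intervals, and each isolated rate has a continuous Green function. Without genericity, the rates form at most two intervals when $k=2$, and can have arbitrarily many components when $k\ge3$.

## 1. Introduction

Let $f:\mathbb C^k\to\mathbb C^k$, $k\ge2$, be a proper polynomial map of topological degree $d_t$. The *escape rate* of a point $z$ is
$$\alpha(z):=\limsup_{n\to\infty}\big(1+\log^+|f^n(z)|\big)^{1/n}.$$
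We denote by $\mathcal E(f)$ the set of values of $\alpha$ in $(1,\infty)$. We write $u\lesssim v$ when $u/v$ is bounded, and $u\asymp v$ when $u\lesssim v\lesssim u$.

For $1\le p\le k$, take generic vector subspaces $L$ and $M$ of dimensions $p$ and $k-p+1$. Along each branch at infinity of the *polar curve* $C_p:=L\cap f^{-1}(M)$, we have $|f(z)|\asymp|z|^\ell$ for a rational number $\ell>0$. Let $a_p$ and $b_p$ be the smallest and the largest of these numbers, and put
$$\Sigma(f):=[a_1,b_1]\cup\dots\cup[a_k,b_k].$$
We have $a_1=b_1=\deg f$, and $a_k$ is the Łojasiewicz exponent of $f$. Our main result, Theorem 3.1, states that **for every proper $f$, and every $A\in GL_k(\mathbb C)$ outside a countable union of algebraic hypersurfaces,**
$$\mathcal E(A\circ f)=\Sigma(f)\cap(1,\infty).$$
When $a_k>1$, this set is finite if and only if $d_t=a_1\cdots a_k$. Otherwise it contains a non-trivial interval.

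The inclusion $\subset$, the filtration of $\mathbb C^k$ by the sets $\{\alpha<\rho\}$ and the partial Green functions require only a Zariski open condition on $A$. The equality may fail for a Zariski dense set of $A$.

It is then natural to ask whether $\mathcal E(f)$ is a union of at most $k$ intervals for every proper $f$. This is true for $k=2$ (Theorem 4.1) and false for every $k\ge3$ (Proposition 5.1).

Section 2 contains the upper bound and the Green functions. Section 3 constructs orbits with a prescribed rate. Section 4 treats dimension two and Section 5 gives examples. A shadowing lemma is proved in the appendix. We do not study Green currents or the equilibrium measure here.

Dinh and Sibony [DS, Theorems 2.1 and 3.4] obtained the finiteness of $\mathcal E(f)$ and the partial Green functions for semi-regular maps. An interval of rates was first found by Dinh, Dujardin and Sibony [DDS], for maps of $\mathbb C^2$ which contract the line at infinity and have a definite growth exponent at each indeterminacy point. Vigny [V1] treated a class of maps of $\mathbb C^2$ which do not contract this line. The idea of composing with a generic linear map, and of deducing a generic property from one degenerate parameter, is used in [V2] to construct invariant measures. Our exponents are analogues at infinity of Teissier's polar quotients [T]. The inequality $d_t\ge a_1\cdots a_k$ has a local counterpart due to Hickel [H]. Section 4 rests on the work of Favre and Jonsson [FJ].

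## 2. Regular exponents

Choose a smooth projective compactification $\Gamma$ of $\mathbb C^k$ whose boundary $D$ has simple normal crossings, and on which the identity and $f$ extend to morphisms into $\mathbb P^k$. The two pull-backs of the hyperplane at infinity are
$$H=\sum m_EE,\qquad H'=\sum m'_EE,$$
where $E$ runs over the components of $D$. All the coefficients are positive, since $f$ is proper. Put $\ell_E:=m'_E/m_E$. Near a point of $D$, if the components $E_i$ through it have equations $w_i=0$, then
$$|z|\asymp\prod|w_i|^{-m_{E_i}},\qquad |f(z)|\asymp\prod|w_i|^{-m'_{E_i}}.\tag{2.1}$$

Let $\mathbb P:=\mathbb P^{k-1}$ be the space of directions. The maps $s(z):=[z]$ and $t(z):=[f(z)]$, with values in $\mathbb P$, are holomorphic near $D$. For $\rho>0$, put
$$I(\rho):=\bigcup_{\ell_E\le\rho}s(E),\qquad X(\rho):=\bigcup_{\ell_E\ge\rho}t(E).$$
By (2.1), $I(\rho)$ consists of the limits of $[z]$ along sequences $z\to\infty$ with $\lim\log|f(z)|/\log|z|\le\rho$. Likewise, $X(\rho)$ consists of the limits of $[f(z)]$ along sequences for which this limit is $\ge\rho$. We call $\rho$ *regular* for $f$ if $I(\rho)\cap X(\rho)=\emptyset$.

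**Theorem 2.1.** *Let $f$ be a proper polynomial map.*

1. *If $\rho>1$ is regular, then $\rho\notin\mathcal E(f)$. The set $\mathcal K_\rho:=\{\alpha<\rho\}$ is closed and its directions at infinity lie in $I(\rho)$. For $z\notin\mathcal K_\rho$, the direction $[f^n(z)]$ tends to $X(\rho)$.*
2. *Let $\beta>1$ and assume that all other numbers near $\beta$ are regular. Take $\rho<\beta<\rho'$ close to $\beta$. There are constants $c_n\to0$ such that $\beta^{-n}\log^+|f^n|+c_n$ decreases on $\mathcal K_{\rho'}=\{\alpha\le\beta\}$ to a continuous function $G$. We have $G\circ f=\beta G$ and $\{G=0\}=\mathcal K_\rho$. Moreover, $G-\log|z|$ is bounded when $z\to\infty$ with $[z]$ away from $I(\rho)$.*
3. *For $A$ in a dense Zariski open subset of $GL_k(\mathbb C)$, every $\rho\notin\Sigma(f)$ is regular for $A\circ f$.*

We first read $\Sigma(f)$ on $D$. Put $\nu_p(E):=E\cdot H^{k-p}\cdot H'^{\,p-1}$, and call $E$ *polar of level $p$* if $\nu_p(E)>0$. This number is the integral over $E$ of $s^*\omega^{k-p}\wedge t^*\omega^{p-1}$, where $\omega$ is the Fubini–Study form. So it is positive exactly when the generic cotangent space of $E$ has a basis made of $k-p$ forms coming from $s$ and $p-1$ forms coming from $t$. Equivalently,
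$$(s,t)|_E\text{ is generically finite},\quad\dim s(E)\ge k-p,\quad\dim t(E)\ge p-1.\tag{2.2}$$

We will often use Kleiman's theorem [K]: the preimage of a generic translate of a subvariety of a homogeneous space is empty or has the expected dimension. It shows that $D\cap s^{-1}(\mathbb PL)\cap t^{-1}(\mathbb PM)$ is finite, avoids the crossings of $D$, and meets exactly the polar components of level $p$. These points are the points at infinity of $C_p$. Hence $a_p$ and $b_p$ are the extreme values of $\ell_E$ on the polar components of level $p$.

Put $\delta_p:=H^{k-p}\cdot H'^{\,p}$, so that $\delta_0=1$ and $\delta_k=d_t$. Then
$$\delta_{p-1}=\sum m_E\,\nu_p(E),\qquad\delta_p=\sum\ell_E\,m_E\,\nu_p(E).\tag{2.3}$$

The next lemma controls the components which are not polar. The use of characteristic polynomials follows Płoski [P].

**Lemma 2.2.** *Let $E$ be any component of $D$. If $\dim s(E)\ge k-p$, then $\ell_E\ge a_p$. If $\dim t(E)\ge p-1$, then $\ell_E\le b_p$.*

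*Proof.* The algebraic set $f(L)$ has dimension $p$. So a generic linear map $\pi:\mathbb C^k\to\mathbb C^p$ satisfies $|\pi(w)|\asymp|w|$ at infinity on $f(L)$, and $\pi\circ f:L\to\mathbb C^p$ is finite. Let $c_j$ be the $j$-th elementary symmetric function of a coordinate of $z$ on the fibres of this map. It is a polynomial on $\mathbb C^p$.

The preimage of a generic line through $0$ is a polar curve $C_p$. Therefore $|c_j(w)|\lesssim|w|^{j/a_p}$ at infinity on this line, and $\deg c_j\le j/a_p$. The usual bound for the roots of a monic polynomial gives $|z|\lesssim|f(z)|^{1/a_p}$ at infinity on all of $L$.

Suppose that $\dim s(E)\ge k-p$. Then $s^{-1}(\mathbb PL)\cap E$ has dimension $p-1$ and contains a point lying on no other component of $D$. Near this point $s^{-1}(\mathbb PL)$ has dimension at least $p$, so the point is in the closure of $L$. Now (2.1) gives $\ell_E\ge a_p$.

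For the second assertion, exchange the roles of $z$ and $f(z)$. A generic linear projection $f^{-1}(M)\to\mathbb C^{k-p+1}$ is finite, with norm $\asymp|z|$ at infinity, and the preimage of a generic line is again $C_p$. The same argument, applied to the coordinates of $f$, gives $|f(z)|\lesssim|z|^{b_p}$ at infinity on $f^{-1}(M)$. If $\dim t(E)\ge p-1$, the closure of $f^{-1}(M)$ meets $E$ outside the other components. Hence $\ell_E\le b_p$. $\square$

*End of the proof of Theorem 2.1.* The arguments for 1 and 2 are adapted from [DS, §2].

1\. Let $\rho^+$ be the smallest $\ell_E>\rho$ and $\rho^-$ the largest $\ell_E<\rho$. We take them to be $\infty$ and $0$ respectively when there is none. Choose an open set $\mathcal N\supset X(\rho)$ whose closure misses $I(\rho)$. By (2.1) and compactness, for large $z$,
$$[z]\in\mathcal N\ \Rightarrow\ |f(z)|\gtrsim|z|^{\rho^+},\qquad [f(z)]\notin\mathcal N\ \Rightarrow\ |f(z)|\lesssim|z|^{\rho^-}.$$
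So $V:=\{|z|>R,\ [z]\in\mathcal N\}$ satisfies $f(V)\subset V$ for large $R$. We have $\alpha\ge\rho^+$ on the open set $\bigcup f^{-n}(V)$, and $\alpha\le\max(1,\rho^-)$ on its complement. The assertions on directions follow by taking $\mathcal N$ very large or very small.

2\. Choose $\rho,\rho'$ so that $[\rho,\rho']$ contains no $\ell_E$ different from $\beta$. On $\mathcal K_{\rho'}$, part 1 gives $\log^+|f(z)|\le\beta\log^+|z|+C$. So the sequence decreases if $c_n:=C\sum_{j>n}\beta^{-j}$. Its limit $G$ is non-negative, upper semicontinuous, zero on $\mathcal K_\rho$, and satisfies $G\circ f=\beta G$. In particular it is continuous at the points of $\mathcal K_\rho$.

On the set $V$ attached to $\rho$, we have $\log|f(z)|\ge\beta\log|z|-C$. So on $V\cap\mathcal K_{\rho'}$ the convergence is uniform, $G-\log|z|$ is bounded, and $G>0$ if $R$ is large. By invariance, $G$ is continuous and positive on $\mathcal K_{\rho'}\setminus\mathcal K_\rho$.

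3\. Suppose that $I(\rho)$ and $X(\rho)$ are non-empty and that the sum of their dimensions is at least $k-1$. There is then a $p$ with $\dim I(\rho)\ge k-p$ and $\dim X(\rho)\ge p-1$, and Lemma 2.2 gives $a_p\le\rho\le b_p$. Consequently, if $\rho\notin\Sigma(f)$, then $I(\rho)\cap AX(\rho)=\emptyset$ for generic $A$. These are the two sets attached to $A\circ f$. Only finitely many pairs occur as $\rho$ varies. $\square$

We now check that Theorem 2.1 applies to the proper $(\pi,r)$-regular maps of [DS], with no change of $f$. For such a map, the coordinates are split into blocks $z_{(1)},\dots,z_{(m)}$. The map $\pi$ is surjective, with $1+|\pi_{(i)}(\zeta)|\asymp1+|\zeta_{(i)}|^{p_i}$ and $p_1\le\dots\le p_m$. The degrees $d_i$ of $f_{(i)}\circ\pi$ decrease strictly. For $i\le r$, the leading forms of the first $i$ blocks of $f\circ\pi$ have no common zero in $\{\zeta_{(>i)}=0\}\setminus\{0\}$. Put $\alpha_i:=d_i/p_i$, $\alpha_0:=\infty$ and $\alpha_{m+1}:=0$.

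**Proposition 2.3.** *For $0\le i\le r$, every $\rho\in(\alpha_{i+1},\alpha_i)$ is regular.*

*Proof.* Put $\Pi:=\{z_{(>i)}=0\}\subset\mathbb P$, and let $z=\pi(\zeta)$ tend to infinity. If $\zeta_{(>i)}=o(|\zeta|)$, the hypothesis gives $|f_{(\le i)}(z)|\gtrsim|\zeta|^{d_i}$, hence $[f(z)]\to\Pi$.

If $[z]\to\Pi$, then $|z|\lesssim|\zeta|^{p_i}$ and $\zeta_{(>i)}=o(|\zeta|)$. So $|f(z)|\gtrsim|z|^{\alpha_i}$, and $I(\rho)\cap\Pi=\emptyset$.

If $[f(z)]$ stays away from $\Pi$, then $|\zeta|\asymp|\zeta_{(>i)}|\lesssim|z|^{1/p_{i+1}}$ and $|f(z)|\lesssim|\zeta|^{d_{i+1}}$. So $|f(z)|\lesssim|z|^{\alpha_{i+1}}$, and $X(\rho)\subset\Pi$. $\square$

**Remark 2.4.** In [DS], $G-\log|z|$ is stated to be continuous up to infinity. We claim only boundedness, which is all that holds in general. In [DS, Example 3.2], $|f(z)|/|z|^2$ has the two limit values $1$ and $3$ at the unique point at infinity of $\{\alpha\le2\}$. Together with $G\circ f=2G$, this excludes a limit there.

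## 3. Generic endomorphisms

Let $K\subset\mathbb C$ be the algebraic closure of the field generated by the coefficients of $f$. It is countable, and we take $\Gamma$ defined over $K$. Call $A$ *very general* if its entries are algebraically independent over $K$.

**Theorem 3.1.** *Let $f$ be a proper polynomial map of $\mathbb C^k$ and let $A$ be very general. Then*
$$\mathcal E(A\circ f)=\Sigma(f)\cap(1,\infty).$$
*For each $\tau$ in this set, there is a point $z$ with $\log|(A\circ f)^n(z)|\asymp\tau^n$. If $a_k>1$, the set is finite if and only if $d_t=a_1\cdots a_k$.*

The open set of Theorem 2.1 is defined over $K$, so it contains $A$. This gives the inclusion $\subset$. By (2.3), $\delta_p/\delta_{p-1}\ge a_p$, with equality exactly when $a_p=b_p$. So the last assertion follows from the first.

It remains to construct orbits. We first construct them on $D$, keeping them far enough from the degenerate points, and then shadow them in $\mathbb C^k$.

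Put $h:=k-1$ and $t_A:=A\circ t$. From now on $ds$, $dt$ and $dt_A$ are differentials along components of $D$. For a polar component $E$, let $E^\circ$ be the dense Zariski open set of points $y\in E$ such that:

- $y$ lies on no other component of $D$;
- at $y$, the map $(ds,dt)$ is injective, and $ds$ and $dt$ have their generic ranks;
- $s(y)$ and $t(y)$ are smooth points of $s(E)$ and $t(E)$.

Fix $\tau>1$ in $[a_p,b_p]$. Choose polar components $E_0,E_1$ of level $p$ such that either $\ell_{E_0}<\tau<\ell_{E_1}$, or $E_0=E_1$ and $\ell_{E_0}=\tau$. Among these two, let $S$ minimize $\dim s(S)$ and let $T$ minimize $\dim t(T)$. Put
$$I:=s(S),\quad X:=t_A(T),\quad q_-:=h-\dim I,\quad q_+:=\dim X.$$
Then $q_-\le p-1\le q_+$. By (2.2), both $E_0$ and $E_1$ are polar of levels $q_-+1$ and $q_++1$.

Consider the words $W_i:=(S,E_i,\dots,E_i,T)$ of length $N$, for $i=0,1$. Take $N$ so large that the product of the exponents $\ell_E$ is at most $\tau^N$ along $W_0$ and at least $\tau^N$ along $W_1$. We can then choose an infinite word $W_{i_0}W_{i_1}\cdots$ in which the product of the first $j$ exponents is $\asymp\tau^j$.

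A *chain* is a finite or infinite sequence of points $y_j$, each taken in a specified component of $D$, with $t_A(y_j)=s(y_{j+1})$. For vectors $\xi_j$ tangent to these components at $y_j$, put
$$(\mathcal L\xi)_j:=dt_A\,\xi_j-ds\,\xi_{j+1}.$$
A *block of type $i$* is a chain $y=(y_1,\dots,y_N)$ following $W_i$, whose origin $\mathrm o(y):=s(y_1)$ and end $\mathrm e(y):=t_A(y_N)$ lie in $X\cap I$. These blocks form a projective algebraic set $\mathcal B_i$.

A block is *good* if each $y_j$ lies in the corresponding $E^\circ$, if $\mathrm o(y)$ and $\mathrm e(y)$ are smooth points of both $X$ and $I$, and if the two maps
$$\Phi^+_y\xi:=(\mathcal L\xi,\ ds\,\xi_1\bmod T_{\mathrm o(y)}X,\ dt_A\xi_N),$$
$$\Phi^-_y\xi:=(\mathcal L\xi,\ ds\,\xi_1,\ dt_A\xi_N\bmod T_{\mathrm e(y)}I)$$
are injective. This condition is Zariski open. The other blocks are *bad*.

We regard $dt_A\xi_N$ in the first line as tangent to $X$, and $ds\,\xi_1$ in the second as tangent to $I$. Sources and targets then have dimension $Nh$, so both maps are bijective at a good block. It follows that $X$ and $I$ are transverse at both ends. By the inverse function theorem, $\mathrm o$ and $\mathrm e$ are local biholomorphisms $\mathcal B_i\to X\cap I$ near a good block.

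**Lemma 3.2.** *Let $A$ be very general.*

1. *There is a constant $C_0$ such that every chain obtained by concatenating blocks contains at most $C_0$ bad blocks.*
2. *There is a non-empty union $Z$ of irreducible components of $X\cap I$, and there are unions $Y_i$ of components of $\mathcal B_i$, such that $\mathrm o(Y_i)=Z$, $\mathrm e(Y_i)\subset Z$, and good blocks are dense in $Y_i$.*

*Proof.* Both statements are algebraic and are preserved by the field automorphisms of $\mathbb C$ over $K$. These act transitively on very general matrices, so it suffices to treat one such matrix. We take
$$A=A'\operatorname{diag}(1,\epsilon,\dots,\epsilon^h)\,A'',$$
where the $2k^2$ entries of $A',A''$ are algebraically independent over $K$, and $\epsilon>0$ is a small rational number. Replace $s$ by $A'^{-1}s$ and $t$ by $A''t$, so that $A$ becomes diagonal. In coordinates $[x_0:\dots:x_h]$, put
$$L_q:=\{x_l=0\text{ for }l>q\},\qquad M_q:=\{x_l=0\text{ for }l<q\}.$$
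These two flags are generic with respect to $s$ and $t$.

*Step 1: transversality.* Let $E$ be $E_0$ or $E_1$. By Kleiman's theorem, $E\cap s^{-1}(L_q)\cap t^{-1}(M_{q'})$ is empty for $q'>q$. For $q'=q$ it is a finite subset $F_q(E)$ of $E^\circ$, which is non-empty when $q=q_-$. The $q$-th coordinates of $s$ and $t$ do not vanish on $F_q(E)$, so we use the affine chart $x_q=1$ there.

For $r\in\{q_-,q_+\}$, let $t'$ denote the first $r$ affine coordinates of $t$, and $s''$ the last $h-r$ affine coordinates of $s$. We claim that, for every $q$,
$$(t',s'')\text{ is a system of local coordinates on }E\text{ at each point of }F_q(E).\tag{3.1}$$
Indeed, consider the triples formed by $y\in E^\circ$ and two flags, with $s(y)\in L_q\setminus L_{q-1}$ and $t(y)\in M_q\setminus M_{q+1}$. They form a variety of the same dimension as the variety of pairs of flags. For fixed $y$, the flags vary in an irreducible family and induce arbitrary flags in $T_{s(y)}\mathbb P$ and $T_{t(y)}\mathbb P$. Since $E$ is polar of level $r+1$, (3.1) is a non-empty open condition on the induced flags. So the triples where it fails have too small a dimension to dominate the pairs of flags.

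Fix a compact neighbourhood $U_q$ of $F_q(E_0)\cup F_q(E_1)$ in $E_0^\circ\cup E_1^\circ$ on which these properties persist. It does not depend on $\epsilon$.

*Step 2: a chain $(y_0,\dots,y_{N+1})$ in $U_q$ which follows $(T,W_i,S)$ defines a good block $(y_1,\dots,y_N)$.* In the chart, the chain equations are
$$s_l(y_{j+1})=\epsilon^{\,l-q}\,t_l(y_j),\qquad l\ne q.\tag{3.2}$$
Suppose that $\mathcal L\xi=0$ on an interval of indices, that $ds''\xi_j=0$ at its first index, and that $dt'\xi_j=0$ at its last. Choose $\gamma\in\frac12+\mathbb Z$ separating the first $r$ exponents $l-q$ from the other $h-r$. Put $u_j:=\epsilon^{-\gamma j}|\xi_j|$, and $u_j:=0$ outside the interval. By (3.1) and (3.2),
$$u_j\le C\epsilon^{1/2}\max(u_{j-1},u_{j+1}).$$
Hence $\xi=0$ when $\epsilon$ is small.

Now let $\Phi_y^+\xi=0$ and take $r=q_+$. Since $y_0\in T^\circ$, there is a $\xi_0$ with $dt_A\xi_0=ds\,\xi_1$. The kernel of $dt$ at $y_0$ has dimension $h-r$, and $ds''$ is bijective on it by (3.1). So we can arrange that $ds''\xi_0=0$. The previous paragraph gives $\xi=0$.

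If $\Phi_y^-\xi=0$, take $r=q_-$. In the same way, add a vector $\xi_{N+1}$ with $ds\,\xi_{N+1}=dt_A\xi_N$ and $dt'\xi_{N+1}=0$. Again $\xi=0$.

*Step 3: proof of 1.* Let $(x,x')$ be a limit of points of the graph of $A$ as $\epsilon\to0$. If $x_q$ is the first non-zero coordinate of $x$, then $(x,x')\in M_q\times L_q$. So, for small $\epsilon$, each pair $(t(y_j),s(y_{j+1}))$ of a chain is close to some $M_{q_j}\times L_{q_j}$.

By Step 1 and compactness, $q_j\le q_{j-1}$, and equality implies $y_j\in U_{q_j}$. There are at most $h$ strict inequalities. By Step 2, a block can be bad only if it contains, or is adjacent to, one of these indices or an end of the chain.

*Step 4: proof of 2.* Take $q=r=q_-$. For $E=E_0,E_1$, fix a point of $F_q(E)$ and a small closed polydisc $P_E\subset U_q$ centred there in the coordinates $(t',s'')$. On $P_S$ the map $s$ has rank $h-q$, so it depends only on $s''$.

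Given $y^*\in P_S$, there is a chain $(y_1,\dots,y_{N+1})$ in these polydiscs, following $(W_i,S)$, with $s(y_1)=s(y^*)$. To see this, impose $s''(y_1)=s''(y^*)$ and $t'(y_{N+1})=0$. Write (3.2) as
$$t_l(y_j)=\epsilon^{q-l}s_l(y_{j+1})\quad(l<q),\qquad s_l(y_{j+1})=\epsilon^{l-q}t_l(y_j)\quad(l>q).$$
For small $\epsilon$, this is a fixed point problem for a continuous self-map of the product of the polydiscs. Brouwer's theorem solves it.

Thus $\Omega:=t_A(P_T)\cap s(P_S)$ is non-empty. By Step 2, each point of $\Omega$ is the origin of a good block of either type ending in $\Omega$. Let $Z$ be the union of the components of $X\cap I$ which meet $\Omega$. Let $Y_i$ be the union of the components of $\mathcal B_i$ which contain a good block with both ends in $\Omega$. Since $\mathrm o$ and $\mathrm e$ are proper, and are local biholomorphisms at good blocks, these sets have the required properties. $\square$

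We use semi-algebraic distances, bounded by $1$, induced by smooth real algebraic embeddings. For $y\in Y_i$, let $\Delta(y)$ be the distance from $y$ to the bad blocks of $Y_i$, or $1$ if there are none. The next proof follows images of balls, in the spirit of the volume estimates of Fornæss and Sibony [FS].

**Lemma 3.3.** *For every $\theta>1$, there are blocks $y^\nu\in Y_{i_\nu}$ and a constant $C$ such that $\mathrm e(y^\nu)=\mathrm o(y^{\nu+1})$ and $\Delta(y^\nu)\ge\exp(-C\theta^\nu)$ for all $\nu\ge0$.*

*Proof.* Fix a type $i$. Say that a closed ball $B'$ of $Z$, of radius $r'$, *follows* a ball $B$ if each point of $B'$ is the end of some $y\in Y_i$ with $\mathrm o(y)\in B$ and $\Delta(y)\ge r'$. Two facts hold for both types.

(a) There is a $\kappa>1$ such that, for small $r$, every ball of radius $r/2$ is followed by a ball of radius $r^\kappa$. Indeed, its interior contains the origin of a good block, so it is followed by some ball. By compactness of $Z$, the new radius can be chosen to depend only on $r$. The supremum of the radii which work for all balls is a positive semi-algebraic function of $r$, so it exceeds a power of $r$.

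(b) For each $\delta>0$ there is a $c\in(0,1)$ such that, if $\Delta(y)\ge\delta$ and $r\le1$, the ball of centre $\mathrm o(y)$ and radius $r/2$ is followed by a ball of radius $cr$. This holds because $\mathrm e$ is a local biholomorphism near the compact set $\{\Delta\ge\delta\}$.

Choose $m$ with $\kappa^{C_0/m}<\theta$. By Lemma 3.2 and compactness, there is a $\delta>0$ such that at most $C_0$ among any $m$ concatenated blocks have $\Delta<\delta$.

Starting from a small ball, construct balls $B_\nu$ of radii $r_\nu$ as follows. If the concentric ball $\frac12B_\nu$ contains the origin of some $y\in Y_{i_\nu}$ with $\Delta(y)\ge\delta$, use (b). Otherwise call $\nu$ *exceptional*, and apply (a) to $\frac12B_\nu$.

Choosing blocks backwards and using compactness, we get an infinite concatenation with $\Delta(y^\nu)\ge r_{\nu+1}$, and with $\mathrm o(y^\nu)\in\frac12B_\nu$ for exceptional $\nu$. For these indices $\Delta(y^\nu)<\delta$. So there are at most $C_0$ of them among any $m$ consecutive indices. Hence
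$$\log(1/r_\nu)\lesssim(\nu+1)\,\kappa^{C_0\nu/m}\lesssim\theta^\nu.\qquad\square$$

*End of the proof of Theorem 3.1.* Take $1<\theta<\tau$ with $\theta^N<2$. Let $(y_j)_{j\ge0}$ be the chain formed by the blocks of Lemma 3.3. We check the hypotheses of Lemma 6.1.

By Łojasiewicz's inequality [BCR, §2.6], a continuous semi-algebraic function on the set of good blocks of $Y_i$ is bounded by a constant times a power of $1/\Delta$. This gives hypothesis (i), and also $\|(\Phi^+_{y^\nu})^{-1}\|\le\exp(C\theta^\nu)$.

For (ii), let $\eta$ be supported at the index $j$, and let $\nu$ be the number of the block containing $y_{j+1}$. Put $\xi=0$ on all later blocks. Solve $\mathcal L\xi=\eta$ backwards, one block at a time, by inverting $\Phi^+$. On the block with indices from $a$ to $b$, we prescribe the internal values of $\mathcal L\xi$, together with
$$ds\,\xi_a\equiv-\eta_{a-1}\bmod T_{s(y_a)}X,\qquad dt_A\xi_b=ds\,\xi_{b+1}+\eta_b,$$
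where $\eta_{-1}:=0$. The last vector is tangent to $X$, by the choice made on the next block. The solution is linear in $\eta$ and vanishes beyond the index $j+N$. Its norm is at most $\exp(C\sum_{\mu\le\nu}\theta^\mu)|\eta_j|$, which gives (ii).

Lemma 6.1 now provides the required orbit. $\square$

## 4. Endomorphisms of $\mathbb C^2$

Put $\lambda:=\lim(\deg f^n)^{1/n}$. We always have $\alpha\le\lambda$.

**Theorem 4.1.** *For every proper polynomial map $f$ of $\mathbb C^2$, the set $\mathcal E(f)\setminus\{\lambda\}$ is an interval, possibly empty or reduced to a point.*

We do not determine the endpoints of this interval. We use the following facts; see [FJ, §§1–2 and Appendix A].

**(V1)** Let $\mathcal V$ be the set of valuations $v:\mathbb C[z_1,z_2]\to\mathbb R\cup\{+\infty\}$, trivial on $\mathbb C^*$, with $\min_iv(z_i)=-1$. It is a compact, locally connected tree for the pointwise order, with root $-\deg$. The skewness $\operatorname{sk}:\mathcal V\to[-\infty,1]$ is strictly decreasing and continuous on segments. We have $\operatorname{sk}(v)<0$ if and only if $v(P)>0$ for some non-constant $P$ [X, Theorem 1.3]. Let $\mathcal V^-$ be this open set. Each component $B$ of $\mathcal V^-$ has a single boundary point $v_B$, which is divisorial and has skewness $0$.

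**(V2)** Put $d_n(v):=-\min_iv(z_i\circ f^n)$ and $f^n(v):=v(\,\cdot\circ f^n)/d_n(v)$. Then $d_n$ is a positive continuous multiplicative cocycle. Since $f$ is finite, it acts on $\mathcal V$ as a continuous open surjection [B, Lemma 3.2.4]. So each component of the preimage of a connected open set maps onto that set. By (V1), $f^{-1}(\mathcal V^-)\subset\mathcal V^-$.

**(V3)** Each $v$ defines a class $Z_v$, with $Z_v\cdot Z_w=\operatorname{sk}(v\wedge w)$ and $f^n_*Z_v=d_n(v)Z_{f^n(v)}$. This class is nef when $\operatorname{sk}(v)\ge0$, and lies in the Hilbert space $\mathrm L^2$ of classes when $\operatorname{sk}(v)$ is finite. If $w$ is divisorial, $Z_w$ is a $\mathbb Q$-divisor at infinity on a compactification. By the projection formula, $f^{n*}Z_w$ is then a linear combination of the classes of the preimages of $w$. In particular,
$$d_n(v)=\sum_{f^n(w)=-\deg}c_w\operatorname{sk}(v\wedge w).\tag{4.1}$$

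**(V4)** Two non-zero orthogonal nef classes are proportional. We have $d_t\le\lambda^2$. If $d_t<\lambda^2$, there are a non-zero nef class $\Theta$ and a valuation $v_*\notin\mathcal V^-$ with $f^*\Theta=\lambda\Theta$ and $f_*Z_{v_*}=\lambda Z_{v_*}$, such that $\lambda^{-n}f^n_*Z\to(Z\cdot\Theta)Z_{v_*}$ in $\mathrm L^2$ for every $Z\in\mathrm L^2$; see also [BFJ].

**Lemma 4.2.** *If $\beta\in\mathcal E(f)$, there is an orbit $(v_i)_{i\in\mathbb Z}$ in $\mathcal V$ with $d_n(v_0)\le\beta^n\le d_n(v_{-n})$ for all $n\ge0$.*

*Proof.* Let $(x_j)$ be an orbit with rate $\beta$, and put $e_j:=\log(1+\log^+|x_j|)-j\log\beta$. Given a small $\epsilon>0$, choose $J\ge1/\epsilon$ with $e_J\ge-\epsilon^2J$, and with $e_j\le\epsilon^2(j+J)$ for all $j$. Let $j$ maximize $e_j-\epsilon|j-J|$. Then
$$e_j\ge-\epsilon^2J,\qquad j\ge J/2,\qquad e_{j+i}\le e_j+\epsilon|i|.$$
For fixed $i$, the point $x_{j+i}$ tends to infinity as $\epsilon\to0$. Take $v_i(P):=-\lim\log|P(x_{j+i})|/\log|x_{j+i}|$, the limit being along an ultrafilter. $\square$

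*Proof of Theorem 4.1.* *Step 1: degenerate cases.* Suppose that $d_t=\lambda^2$. By [FJ, Theorem C], either $f$ is conjugate to a skew product whose leading coefficient along the fibres is non-constant, or $f$ extends holomorphically to a compactification with quotient singularities. Properness excludes the first case.

In the second case, some iterate satisfies $f^{n*}E=e_EE$ for every boundary component $E$, with $e_E\le\lambda^n$. Each $E$ has non-zero intersection with some boundary component $E'$, and then $e_Ee_{E'}=d_t^n=\lambda^{2n}$. So all the $e_E$ equal $\lambda^n$, and $\mathcal E(f)\subset\{\lambda\}$.

Assume now that $d_t<\lambda^2$. For $v$ of finite skewness, put $g(v):=Z_v\cdot\Theta=\lim\lambda^{-n}d_n(v)$. Suppose that $g(w)=0$ for some $w\notin\mathcal V^-$, or that $w:=v_*$ has skewness $0$. In both cases (V4) gives $\operatorname{sk}(w)=0$ and $f^*Z_w=cZ_w$ with $c>0$. One of the numbers $c$ and $d_1(w)$ equals $\lambda$.

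The function $\chi(v):=\operatorname{sk}(v\wedge w)$ takes values in $[0,1]$ and satisfies $d_1\cdot(\chi\circ f)=c\chi$. Its zero set $\{v\ge w\}$ contains no preimage of the root. By (4.1), $d_1$ is constant on this set.

Consider the orbit given by Lemma 4.2. If $\chi(v_0)=0$, then $\beta=d_1(w)$. Otherwise $c^n\chi(v_0)\le\beta^n$ and $\beta^n\chi(v_0)\le c^n$ for all $n$, so $\beta=c$. The theorem holds in these cases.

We may therefore assume that $\operatorname{sk}(v_*)>0$ and that $g>0$ outside $\mathcal V^-$. Let $\beta_0<\tau<\beta_1<\lambda$, with $\beta_0,\beta_1\in\mathcal E(f)$. We show that $\tau\in\mathcal E(f)$. The compact set
$$\mathcal C:=\{v:\ d_n(v)\le\beta_1^n\text{ for all }n\}$$
is non-empty and lies in $\mathcal V^-$. So it meets only finitely many components of $\mathcal V^-$.

*Step 2: there is an $m$ such that, for each of these components $B$, the set $f^m(B)$ contains all divisorial valuations.* Take $v\in B\cap\mathcal C$. We have $g\le g(-\deg)\lambda^{-n}d_n$ for every $n$. So $g$ tends to $0$ along the segment from $v_B$ to $v$. By continuity, there is a $v'\in B$ with $0<g(v')<g(v_B)$. Put $\phi:=Z_{v_B}-Z_{v'}$. Then $\phi\cdot Z_w=0$ for $w\notin B$.

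The classes $Z_w$ with $w\notin\mathcal V^-$ are bounded in $\mathrm L^2$. By (V4), uniformly for these $w$,
$$\lambda^{-m}f^m_*\phi\cdot Z_w\longrightarrow(g(v_B)-g(v'))\operatorname{sk}(v_*\wedge w)\ge(g(v_B)-g(v'))\operatorname{sk}(v_*)>0.$$
Also, $f^m(v_B)$ and $f^m(v')$ have positive skewness for large $m$. So the left side does not change when $w\in\mathcal V^-$ is replaced by the boundary point of its component. Thus $\phi\cdot f^{m*}Z_w>0$ for large $m$ and all divisorial $w$. By (V3), $w$ has a preimage in $B$.

*Step 3: two loops.* Let $W$ be a component of $f^{-n}(\mathcal V^-)$. Each $v\in W$ is positive on some $P\circ f^n$, so it lies below no point of $f^{-n}(-\deg)$. By (4.1), $d_n$ is constant on $W$.

Fix a component $B$ of $\mathcal V^-$ meeting $\mathcal C$. Suppose that $f^n(v)\in\mathcal C$. Let $B'$ be the component containing $f^n(v)$, and $W$ the component of $f^{-n}(B')$ containing $v$. Pull a divisorial point of $B$ back into $B'$ by $f^m$, then into $W$ by $f^n$, then into $B$ by $f^m$. We obtain $w\in B$ with
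$$f^{n+2m}(w)\in B,\qquad d_{n+2m}(w)\asymp d_n(v),$$
with constants independent of $n$ and $v$.

Lemma 4.2 for $\beta_1$ gives such a $v$ with $d_n(v)\ge\beta_1^n$, for every $n$. For $\beta_0$ it gives a $v$ with $d_n(v)\le\beta_0^n$ for all $n$. Since $d_n(v)/\beta_1^n\to0$, infinitely many terms of this sequence dominate all the later ones. For these $n$ we have $f^n(v)\in\mathcal C$.

We thus find integers $n_0,n_1$ and components $W_i\subset B$ of $f^{-n_i}(B)$ on which $d_{n_i}$ is a constant $c_i$, with $c_0<\tau^{n_0}$ and $c_1>\tau^{n_1}$.

The closure of $W_i$ lies in $B$. Otherwise $f^{n_i}(v_B)\in\overline B\setminus\mathcal V^-=\{v_B\}$. As $g(v_B)>0$, (V4) would give $v_B=v_*$, contrary to $\operatorname{sk}(v_*)>0$.

*Step 4: return to $\mathbb C^2$.* Choose a divisorial $v'\in B$ below $W_0\cup W_1$. The function $\psi(v):=(Z_{v_B}-Z_{v'})\cdot Z_v$ vanishes outside $B$, and equals a constant $2\gamma>0$ on $W_0\cup W_1$.

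A semi-algebraic metric on the $\mathbb Q$-divisor $Z_{v_B}-Z_{v'}$ gives a positive semi-algebraic function $\Psi$ on $\mathbb C^2$ with the following property. Along any semi-algebraic arc tending to infinity, with associated valuation $v$, we have $\Psi\asymp|z|^{\psi(v)}$. The set $Q:=\{|z|\ge1,\ \Psi\ge|z|^\gamma\}$ contains points of every large norm.

There is a constant $C$ such that, for $i=0,1$, each large $y\in Q$ has a preimage $z\in Q$ under $f^{n_i}$ with
$$\big|\log|y|-c_i\log|z|\big|\le C.$$
By the curve selection lemma, it suffices to check this along an arc in $Q$. The valuation of the arc lies in $B$, so it has a preimage in $W_i$. This preimage is the valuation of a lift of the arc, and both conclusions hold along that lift.

Choose a sequence $(i_\nu)$ such that $\Lambda_\nu:=c_{i_0}\cdots c_{i_{\nu-1}}\asymp\tau^{N_\nu}$, where $N_\nu:=n_{i_0}+\dots+n_{i_{\nu-1}}$. Fix a large $R$. Start from $y\in Q$ with $\log|y|=R\Lambda_\nu$ and pull it back $\nu$ times. Since $\sum\Lambda_\nu^{-1}<\infty$, all the points remain large, and we obtain $z$ with
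$$\big|\Lambda_\mu^{-1}\log|f^{N_\mu}(z)|-R\big|\le C'\qquad(0\le\mu\le\nu).$$
Here $C'$ is independent of $\nu$ and $R$. A limit of these points as $\nu\to\infty$ has escape rate $\tau$. $\square$

## 5. Further remarks

Theorem 4.1 has no analogue in higher dimension, even when infinity is superattracting.

**Proposition 5.1.** *For $k\ge3$ and $N\ge2$, there are a proper polynomial map $f$ of $\mathbb C^k$, with Łojasiewicz exponent larger than $1$, and an integer $d$, such that $\mathcal E(f)\cap(d,\infty)=\{2d,3d,\dots,Nd\}$.*

*Proof.* Taking products with $w\mapsto w^2$, we may assume that $k=3$. Let $\varphi$ be a polynomial of degree $b\ge2$ for which $2,\dots,N$ are superattracting fixed points. Take $d>\max(b,2N)$, and put
$$P(z,x):=\sum_{m=2}^Nx^m\prod_{2\le j<m}(z-j),\qquad f(x,y,z):=\big(P(z,x^d)+y^d,\ x^d,\ \varphi(z)\big).$$
We have $|x|^d,|z|^b\lesssim1+|f|$ and $|y|^d\lesssim(1+|f|)^{2N}$. So the Łojasiewicz exponent exceeds $1$.

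Let $(x_n,y_n,z_n)$ be an orbit. Either $z_n$ stays away from $2,\dots,N$, or it lands on one of these points $j$, or it converges to one with $\log|z_n-j|=O(b^n)$. So, for large $n$, the degree $m$ of $P(z_n,\cdot)$ is constant, its coefficients have modulus at most $\exp(Cb^n)$, and its leading coefficient has modulus at least $\exp(-Cb^n)$.

Suppose that $\alpha>d$, and choose $d<\rho<\min(\alpha,2d)$. Put $u_n:=\log^+|x_n|$. The sequence $u_n/\rho^n$ is unbounded, so $u_n\ge\max(\rho^n,\rho u_{n-1})$ for arbitrarily large $n$. Since $x_{n+1}=P(z_n,x_n^d)+x_{n-1}^{d^2}$, this gives $u_{n+1}=md\,u_n+O(b^n)$. The inequality then persists, and $\alpha=md$. Each of these values is attained at $(x,0,m)$ with $x$ large. $\square$

**Example 5.2.** In Theorem 3.1, the very general matrices cannot be replaced by a dense Zariski open set. Take $f(x,y):=(x^3+y^2,x^2y)$. The polar curve $x^3+y^2=cx^2y$ has exponents $2$ and $3$, so $\Sigma(f)=[2,3]$.

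Let $A$ have finite order $N$, and use an $A$-invariant Hermitian norm. For $z=(x,y)$, let $\delta(z)$ be the distance from $[z]$ to the $A$-orbit of $[0:1]$. We have $f(z)=x^2z+(y^2,0)$. If $z$ is large and $\delta(z)\ge|z|^{-1/4}$, then
$$|f(z)|\gtrsim|z|^{5/2},\qquad\operatorname{dist}([f(z)],[z])\lesssim|z|^{-1/2}.$$
By induction, $\delta$ remains bounded below along the orbit of $z$ under $A\circ f$, and $\alpha(z)=3$.

So an escaping orbit $(z_n)$ with $\alpha<3$ has $\delta(z_n)<|z_n|^{-1/4}$ for large $n$. Away from $[0:1]$, its direction follows the action of $A$. It therefore comes near $[0:1]$ at least once every $N$ steps, and there $|f(z_n)|\lesssim|z_n|^{5/2}$. Hence $\alpha^N\le\frac52\,3^{N-1}$, and $\mathcal E(A\circ f)\ne[2,3]$. Matrices of finite order are Zariski dense.

**Example 5.3.** Theorem 3.1 applies to automorphisms. For $f(x,y,z):=(x+zy^2,\,y+z^2,\,z)$, the curve $C_2$ is a plane cubic $zy^2+cz^2+c'y+c''z=0$, with exponents $1$ and $2$. Since $\deg f=3$ and $\deg f^{-1}=5$, we have $\Sigma(f)=\{1/5\}\cup[1,2]\cup\{3\}$. So, for very general $A$, the automorphism $A\circ f$ of $\mathbb C^3$ has escape rates $(1,2]\cup\{3\}$.

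## 6. Appendix: shadowing of chains

We keep the notation of Section 3.

**Lemma 6.1.** *Let $(y_j)_{j\ge0}$ be a chain, with $y_j$ in the component $F_j$ of $D$. Suppose that $\Lambda_j:=\ell_{F_0}\cdots\ell_{F_{j-1}}\asymp\tau^j$. Let $1<\theta<\tau$ satisfy $\theta^N<2$. Assume that:*

(i) *the distance from $y_j$ to the other components of $D$ is at least $\exp(-C\theta^j)$;*

(ii) *for $\eta$ supported at the index $j$, the equation $\mathcal L\xi=\eta$ has a solution $\mathcal S_j\eta_j$ which is linear in $\eta_j$, vanishes beyond the index $j+N$, and has supremum norm at most $\exp(C\theta^j)|\eta_j|$.*

*Then there is a $z\in\mathbb C^k$ with $\log|(A\circ f)^j(z)|\asymp\tau^j$.*

*Proof.* By translating the charts of a finite atlas, choose coordinates $(w,\xi)\in\mathbb C\times\mathbb C^h$ centred at $y_j$, with $F_j=\{w=0\}$. Let $x_j$ be a coordinate function of $\mathbb C^k$ whose modulus is maximal in the direction $s(y_j)$. On a polydisc of radius $\exp(-C_1\theta^j)$, (i) and (2.1) allow us to write
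$$x_j=w^{-m_{F_j}}e^{\varphi_j},\qquad x_{j+1}\circ A\circ f=w^{-m'_{F_j}}e^{\psi_j},$$
where $\varphi_j,\psi_j$ are holomorphic with real parts $O(\theta^j)$. Choose their imaginary parts bounded at the centre and halve the radius. The Borel–Carathéodory inequality gives $|\varphi_j|,|\psi_j|=O(\theta^j)$.

Fix $C_2\ge\sum_j(\sup|\psi_j|+\sup|\varphi_{j+1}|)/\Lambda_{j+1}$. Then choose $C_3$ large and put $\epsilon_j:=\exp(-C_3\theta^j)$. Finally choose $R$ large. Consider the set of sequences $(\xi_j,\zeta_j)$ with
$$|\xi_j|\le\epsilon_j,\qquad|\zeta_j-R|\le C_2.$$
It is convex, and compact for the product topology. To such a sequence, associate
$$w_j:=\exp(-\Lambda_j\zeta_j/m_{F_j}),\qquad z_j:=(w_j,\xi_j)\in\mathbb C^k.$$
Since $\theta<\tau$, we have $|w_j|\le\epsilon_j^2$ for large $R$. Taylor's formula, in the chart $x_{j+1}=1$ of $\mathbb P$, gives
$$t_A(z_j)-s(z_{j+1})=(\mathcal L\xi)_j+\eta_j,\qquad|\eta_j|\le C_4\epsilon_j^2,$$
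with $C_4$ independent of $j$, $C_3$ and $R$. Define
$$\xi':=-\sum_i\mathcal S_i\eta_i,\qquad\zeta'_j:=R+\sum_{i<j}\frac{\psi_i(z_i)-\varphi_{i+1}(z_{i+1})}{\Lambda_{i+1}}.$$
We have $|\zeta'_j-R|\le C_2$. Only the indices $i\ge j-N$ contribute to $\xi'_j$, and for these $\theta^j\le\theta^N\theta^i$. Hence, for large $C_3$,
$$|\xi'_j|\le C_4\,\epsilon_j\sum_{i\ge0}\exp\big((C-(2-\theta^N)C_3)\theta^i\big)\le\epsilon_j.$$

The series converge uniformly, so we have defined a continuous self-map of our convex set. It has a fixed point by the Schauder–Tychonoff theorem. At this point $\mathcal L\xi=-\eta$, so $Af(z_j)$ and $z_{j+1}$ have the same direction. The equation for $\zeta$ says that they have the same non-zero coordinate $x_{j+1}$. Thus $z_{j+1}=Af(z_j)$. Finally,
$$\log|z_j|=\Lambda_j\operatorname{Re}\zeta_j+O(\theta^j)\asymp\tau^j.\qquad\square$$
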